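\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\| {#1}\right\|}
\newcommand{\tn}[1]{|\!|\!|{#1}|\!|\!|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Mdist}{Mdist}
\DeclareMathOperator{\Hdist}{Hdist}
\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Resolvent estimates and metric entropy]
{Resolvent estimates for Banach space operators in terms of metric entropy}
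\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a bounded operator $A$ on a complex Banach space let $N(A,t)$ be the number of balls of radius $t$ needed to cover the image of the unit ball. We show that $\|(zI-A)^{-1}\|\leq 8|z|^{-1}N(A,d/12)$, where $d$ is the distance of $z$ to $\sigma(A)\cup\{0\}$. We also show that the spectra of any two bounded operators $A$ and $B$ can be matched, with multiplicities, to within $80e_n(A)+2^{n+2}\|A-B\|$, where $e_n(A)$ is the $n$-th entropy number of $A$. Neither the power of $N$ nor the base $2$ can be lowered. As an application we obtain an a priori form of the Keller--Liverani stability theorem for transfer operators, in which no knowledge of the resolvent is required.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the eigenvalues of a bounded operator $A$ are to be found by computing those of an approximation $B$. How large is the error? For $n\times n$ matrices it is at most of order $\norm{A-B}^{1/n}$, even when multiplicities are taken into account (see \cite{BEK}). In infinite dimensions some measure of the compactness of $A$ has to take the place of $n$. The difficulty is to bound the resolvent $(zI-A)^{-1}$ using only this measure and the distance of $z$ to the spectrum.

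On Hilbert space the singular numbers serve this purpose. Bounds for the Hausdorff distance of spectra have been derived from Schur decompositions for Schatten classes \cite{Gil1,Ban1}, normed ideals \cite{Pok}, exponential classes \cite{Ban2} and finally all compact operators \cite{GB}, and from determinants for trace class operators \cite{BanG}. On Banach spaces there are resolvent estimates for algebraic operators \cite{CNR} and for particular ideals, defined by approximation numbers or summing norms (see \cite{Mar,Kon,Gil2}).

This leaves two gaps. A general compact operator on a Banach space has no determinant and need not be a limit of finite rank operators, so the methods above do not reach it. The second gap concerns transfer operators, whose spectral approximation was a motive for \cite{Ban2}. Outside the analytic category these usually fail to be compact, and are close to their discretisations only in a weak sense. Their eigenvalues are stable by a theorem of Keller and Liverani \cite{KL}. However, the constants in that theorem involve the resolvent of the unperturbed operator, which in practice is estimated by computer, case by case (see \cite{Liv,BNT}).

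We shall close both gaps by measuring compactness with metric entropy. Let $N(A,t)$ be the least number of balls of radius $t$ which cover the image of the unit ball under $A$. We prove that every bounded operator on every complex Banach space satisfies
\begin{equation}\label{intro1}
\norm{(zI-A)^{-1}}\leq \frac{8}{|z|}\,N\Bigl(A,\frac{d}{12}\Bigr),
\qquad d=d(z,\sigma(A)\cup\{0\})>0 .
\end{equation}
Moreover, for every bounded $B$ and every $n\in\N$,
\begin{equation}\label{intro2}
\Mdist(A,B)\leq 80\,e_n(A)+2^{n+2}\norm{A-B}.
\end{equation}
Here $e_n(A)$ is the $n$-th entropy number, and $\Mdist$ is a matching distance which respects algebraic multiplicities and dominates the Hausdorff distance of $\sigma(A)\cup\{0\}$ and $\sigma(B)\cup\{0\}$. The power of $N$ in \eqref{intro1} and the base $2$ in \eqref{intro2} are optimal. Since $A$ need not be compact, these results apply to operators satisfying a Lasota--Yorke inequality. They yield a H\"older estimate for the eigenvalues which depends only on the constants in that inequality and on one covering number of the underlying compact embedding.

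That entropy controls the \emph{size} of eigenvalues is the content of the inequalities of Carl and Triebel \cite{Car,CT} (see \cite{Zem,Han} for non-compact operators). To our knowledge it has not previously been shown to control the resolvent or the \emph{stability} of eigenvalues. The closest earlier bound is that of \cite{BanG} for trace class operators on Hilbert space, in which $\prod_k(1+s_k(A)/d)^2$ plays the part of $N$.

The main new ingredient is a substitute for the Fredholm determinant. For each vector $x$ a counting argument produces a scalar function $f$, normalised at the origin, such that both $f(w)$ and $f(w)(I-wA)^{-1}x$ are bounded in a disc by a multiple of $N^{1/2}$. The counting is in the spirit of Siegel's lemma, which Breuillard \cite{Bre} applied to products of matrices, and of quantised state estimation in control theory \cite{TM}. The treatment of the resolvent as a meromorphic function of controlled characteristic goes back, on Hilbert space, to Nevanlinna \cite{Nev}.

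The plan of the article is the following. Section~\ref{sec:cov} collects what we need about covering numbers. In Section~\ref{sec:res} we carry out the counting argument (see Proposition~\ref{prop:key}) and deduce \eqref{intro1} (see Theorem~\ref{thm:res}), together with an explicit Gelfand formula and a completeness theorem for root vectors. Section~\ref{sec:dist} contains the proof of \eqref{intro2} (see Theorem~\ref{thm:dist}) and its consequences for classes of compact operators. Transfer operators are treated in Section~\ref{sec:transfer} (see Theorem~\ref{thm:KL}), where we also show that the H\"older exponent obtained for interval maps has the optimal order. An estimate for covering numbers in exponential classes is deferred to the Appendix.

\begin{notation}
The letters $X$ and $Y$ stand for complex Banach spaces, $U$ for the closed unit ball of $X$, and $L(X,Y)$ for the bounded operators from $X$ to $Y$, with $L(X)=L(X,X)$. We write $\sigma(A)$, $\varrho(A)$ and $r(A)$ for the spectrum, resolvent set and spectral radius of $A\in L(X)$, and $d(z,\sigma)$ for the distance of $z\in\C$ to a set $\sigma$. A \emph{discrete eigenvalue} is an isolated point of $\sigma(A)$ whose Riesz projection has finite rank; this rank is its \emph{multiplicity}. The approximation numbers of $A$ are $s_n(A)=\inf\{\norm{A-F}:\operatorname{rank}F<n\}$.
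\end{notation}

\section{Covering numbers}\label{sec:cov}

In this section we recall the quantities in which our bounds are expressed. The material is standard (see \cite{CS}).

\begin{definition}
Let $A\in L(X,Y)$ and $t>0$. The \emph{covering number} $N(A,t)\in\N\cup\{\infty\}$ is the least number of closed balls of radius $t$ in $Y$ which cover $A(U)$. The \emph{entropy numbers} of $A$ are
\[ e_n(A):=\inf\{t>0: N(A,t)\leq 2^{n-1}\}\quad(n\in\N). \]
\end{definition}

Thus $A$ is compact if and only if $N(A,t)$ is finite for every $t>0$, that is, if and only if $e_n(A)\to0$.

\begin{proposition}\label{prop:basic}
Let $A,B\in L(X)$ and $t>0$.
\begin{itemize}
\item[(i)] $N(A+B,t+\norm B)\leq N(A,t)$.
\item[(ii)] A ball of radius $R$ in an $n$-dimensional complex normed space can be covered by at most $(1+2R/t)^{2n}$ balls of radius $t$. In particular, if $A$ has rank at most $n$, then $N(A,t)\leq(1+2\norm A/t)^{2n}$.
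\item[(iii)] If $N(A,t)<\infty$ and $r>t$, then the part of $\sigma(A)$ in $\{|z|\geq r\}$ consists of finitely many discrete eigenvalues.
\end{itemize}
\end{proposition}

\begin{proof}
Assertion (i) is clear, and (ii) follows by comparing volumes for a maximal $t$-separated set. For (iii), note that $N(A^k,t^k)\leq N(A,t)^k$, so the ball measure of non-compactness $\chi(A^k)$ is at most $t^k$. By Nussbaum's theorem \cite{Nus}, every point of $\sigma(A)$ of modulus greater than $\lim_k\chi(A^k)^{1/k}$ is a discrete eigenvalue.
\end{proof}

\begin{example}\mbox{}

(i) If $s_n(A)=O(n^{-1/p})$, then $e_n(A)=O(n^{-1/p})$ by \cite{Car}. Results under the second hypothesis therefore include the Schatten classes.

(ii) Following \cite{Ban2}, let $E(a,\alpha)$, for $a,\alpha>0$, be the class of operators with $s_n(A)=O(\exp(-an^\alpha))$, now on an arbitrary Banach space. For these $\log N(A,t)=O(|\log t|^{1+1/\alpha})$ as $t\downarrow0$ (see the Appendix).

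(iii) If $A$ satisfies a Lasota--Yorke inequality, then suitable powers of $A$ have finite covering numbers at small radii, although they need not be compact (see Section~\ref{sec:transfer}).
\end{example}

\section{Resolvent estimates}\label{sec:res}

We start with the counting argument. It shows that the orbit of any vector can be kept bounded by adding bounded multiples of that vector, where the first multiple is not too small.

\begin{proposition}\label{prop:key}
Let $T\in L(X)$ and $0<\theta<1$, and suppose that $N:=N(T,\theta)$ is finite. For every $x\in U$ there are complex numbers $c_0,c_1,\ldots$ such that $|c_0|\geq N^{-1/2}$ and
\[ |c_k|\leq1,\qquad
\Bigl\|\sum_{j=0}^kc_jT^{k-j}x\Bigr\|\leq\frac1{1-\theta}\qquad(k\geq0). \]
\end{proposition}

\begin{proof}
Put $R:=(1-\theta)^{-1}$, so that $\theta R+1=R$. For a finite or infinite sequence $c=(c_0,c_1,\ldots)$ define
\[ y_{-1}(c):=0,\qquad y_k(c):=Ty_{k-1}(c)+c_kx=\sum_{j=0}^kc_jT^{k-j}x . \]
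Call $c$ \emph{tame} if $|c_k|\leq1$ and $\norm{y_k(c)}\leq R$ for all its indices $k$. The tame sequences of length $m$ form a non-empty compact subset of $\C^m$. Let $\gamma_m$ be the maximum of $|c_0|$ over this set. Initial segments of tame sequences are tame, so $\gamma_m$ is non-increasing, and a diagonal argument yields an infinite tame sequence with $|c_0|=\lim_m\gamma_m$. It therefore suffices to show that
\begin{equation}\label{eq:gamma}
(\gamma_1\cdots\gamma_m)^2\geq N^{-m}\quad(m\in\N).
\end{equation}

Let $u_1,\ldots,u_N$ be the centres of balls of radius $\theta$ covering $T(U)$, and let $D$ be the closed unit disc. To each $c\in D^m$ we attach indices $i_0,\ldots,i_{m-1}\in\{1,\ldots,N\}$ and vectors $p_{-1}=0,p_0,\ldots,p_{m-1}$ such that
\begin{equation}\label{eq:track}
\norm{y_k(c)-p_k}\leq R .
\end{equation}
This holds for $k=-1$. If it holds for $k-1$, there is a least index $i_k$ with
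\[ \norm{T(y_{k-1}(c)-p_{k-1})-Ru_{i_k}}\leq\theta R, \]
and we put $p_k:=Tp_{k-1}+Ru_{i_k}$. Then
\[ y_k(c)-p_k=T(y_{k-1}(c)-p_{k-1})-Ru_{i_k}+c_kx \]
has norm at most $\theta R+1=R$, as required. Note that $p_k$ depends on $c$ only through $i_0,\ldots,i_k$.

Sorting by the word $(i_0,\ldots,i_{m-1})$ partitions $D^m$ into at most $N^m$ Borel sets. Let $S$ be one of them and let $c,c'\in S$. Since $y_k$ is linear, \eqref{eq:track} shows that $(c-c')/2$ is tame. If $c$ and $c'$ agree in their first $k$ entries, then deleting the $k$ leading zeros of $(c-c')/2$ leaves a tame sequence of length $m-k$. Hence $|c_k-c_k'|\leq2\gamma_{m-k}$.

In other words, once $c_0,\ldots,c_{k-1}$ are fixed, the values of $c_k$ occurring in $S$ lie in a closed plane set of diameter at most $2\gamma_{m-k}$. By the isodiametric inequality this set has area at most $\pi\gamma_{m-k}^2$. Integrating over $c_{m-1},\ldots,c_0$ in turn, we see that $S$ has Lebesgue measure at most $\pi^m(\gamma_1\cdots\gamma_m)^2$. As $D^m$ has measure $\pi^m$, inequality \eqref{eq:gamma} follows.
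\end{proof}

The generating function of the $c_k$ now does the work of a determinant. The resulting estimate holds throughout $\{|z|>t\}$.

\begin{theorem}\label{thm:general}
Let $A\in L(X)$ and $0<t<r$, and suppose that $N(A,t)\leq N<\infty$. Let $\lam_1,\ldots,\lam_n$ be the eigenvalues of $A$ of modulus greater than $r$, repeated according to multiplicity, and put
\[ \kappa:=\frac1{1-\sqrt{t/r}},\qquad
\Delta:=\kappa\sqrt N\prod_{k=1}^n\frac r{|\lam_k|}. \]
Then $\Delta\geq1$, and for all $z\in\varrho(A)$ with $|z|>r$ we have
\begin{equation}\label{eq:general}
\norm{(zI-A)^{-1}}\leq\frac\kappa{|z|}\,\Delta^{\frac{|z|+r}{|z|-r}}
\prod_{k=1}^n\frac{|r^2-\bar\lam_kz|}{r\,|z-\lam_k|}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\sigma(A)$ does not meet the circle $|z|=r$ and that the $\lam_k$ have multiplicity one. Choose non-zero functionals $\phi_k$ with $\phi_k\circ A=\lam_k\phi_k$. Let $x$ be a unit vector with $\phi_k(x)\neq0$ for all $k$. Such vectors are dense in the unit sphere, so it is enough to estimate $(zI-A)^{-1}x$.

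Apply Proposition~\ref{prop:key} with $T=A/\sqrt{tr}$ and $\theta=\sqrt{t/r}$, noting that $N(T,\theta)=N(A,t)$ and $\theta T=A/r$. With $y_k=\sum_{j\leq k}c_jT^{k-j}x$, the functions
\[ f(w):=\sum_{k=0}^\infty c_k(\theta w)^k,\qquad
g(w):=\sum_{k=0}^\infty y_k(\theta w)^k \]
are holomorphic for $|w|<1/\theta$ and satisfy
\begin{equation}\label{eq:fg}
(I-wA/r)\,g(w)=f(w)\,x .
\end{equation}
Moreover $|f(0)|\geq N^{-1/2}$, while $|f|\leq\kappa$ and $\norm g\leq\kappa^2$ on the closed unit disc.

Applying $\phi_k$ to \eqref{eq:fg} shows that $f$ vanishes at $a_k:=r/\lam_k$. Let
\[ b(w):=\prod_{k=1}^n\frac{w-a_k}{1-\bar a_kw},\qquad u(w):=(I-wA/r)^{-1}x . \]
The only singularities of $u$ in the closed unit disc are simple poles at the $a_k$. Thus both $f/b$ and $bu$ are holomorphic near this disc. On the unit circle we have $|b|=1$, and $\psi:=\log(\kappa/|f|)$ is non-negative. Since $\log|f/b|$ is subharmonic,
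\[ 0\leq\frac1{2\pi}\int_0^{2\pi}\psi(e^{i\varphi})\,d\varphi
\leq\log\frac{\kappa|b(0)|}{|f(0)|}\leq\log\Delta . \]
In particular $\Delta\geq1$. The function $\log\norm{bu}$ is also subharmonic, and on the unit circle it is at most $\log\kappa+\psi$, because $fu=g$. The Poisson kernel at $w$ is bounded by $(1+|w|)/(1-|w|)$, so
\[ \log\norm{b(w)u(w)}\leq\log\kappa+\frac{1+|w|}{1-|w|}\log\Delta\qquad(|w|<1). \]
For $w=r/z$ we have $u(w)=z(zI-A)^{-1}x$, and $1/|b(w)|$ is the product in \eqref{eq:general}. This proves the theorem in the special case.

Now allow multiple eigenvalues. Altering $A$ only on the finite-dimensional spectral subspace belonging to $\lam_1,\ldots,\lam_n$, we obtain operators $A_j\to A$ whose eigenvalues outside the circle have multiplicity one and converge to the $\lam_k$. Since $N(A_j,t+\norm{A_j-A})\leq N$, we may apply the special case to $A_j$ and pass to the limit. Finally, if $\sigma(A)$ meets the circle $|z|=r$, we apply the result with a slightly larger radius $r'$ and let $r'\downarrow r$.
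\end{proof}

\begin{remark}\label{rem:count}\mbox{}

(i) The inequality $\Delta\geq1$ is, up to the factor $\kappa$, a form of the Carl--Triebel inequality \cite{CT}. Taking $r=4t$, so that $\kappa=2$, we see that the number $n$ of eigenvalues of modulus greater than $16t$ satisfies $4^n\leq2N(A,t)^{1/2}$.

(ii) The theorem also covers holomorphic families $I-K(w)$, where $K(w)=\sum_{j\geq1}w^jK_j$ and the $K_j$ are uniformly bounded. Define $T$ on the space of bounded sequences $(y_j)_{j\geq0}$ in $X$ by $(Ty)_j=y_{j+1}+K_{j+1}y_0$. For $|w|<1$ the operator $I-K(w)$ is invertible precisely when $I-wT$ is, and its inverse is the $(0,0)$ entry of $(I-wT)^{-1}$. Moreover, $N(T,1+t)$ is at most the covering number of $x\mapsto(K_jx)_{j\geq1}$ at radius $t$.
\end{remark}

We now remove the eigenvalues from the right-hand side of \eqref{eq:general}. Part (i) of the next theorem is inequality \eqref{intro1}. Part (ii) supplies curves along which the same bound holds, and will allow us to keep track of multiplicities.

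\begin{theorem}\label{thm:res}
Let $A\in L(X)$ and $t>0$, and suppose that $N:=N(A,t)$ is finite.
\begin{itemize}
\item[(i)] If $d(z,\sigma(A)\cup\{0\})\geq12t$, then
\begin{equation}\label{eq:res}
\norm{(zI-A)^{-1}}\leq\frac{8N}{|z|}.
\end{equation}
\item[(ii)] Let $\phi:\C\to\R$ be $1$-Lipschitz and let $J$ be an interval of length $64t$. Then there is $s\in J$ such that every $z$ with $\phi(z)=s$ and $|z|\geq16t$ belongs to $\varrho(A)$ and satisfies \eqref{eq:res}.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:general} with $r=4t$, so that $\kappa=2$, and put $\mu_k:=r/|\lam_k|<1$. Let $z\in\varrho(A)$ with $|z|\geq3r$. Then the exponent of $\Delta$ in \eqref{eq:general} is at most $2$, and $\Delta\geq1$. Since $r^2/\bar\lam_k=\mu_k^2\lam_k$, we obtain
\begin{equation}\label{eq:q}
\norm{(zI-A)^{-1}}\leq\frac{8N}{|z|}\prod_{k=1}^nq_k(z),\qquad
q_k(z):=\mu_k\frac{|z-\mu_k^2\lam_k|}{|z-\lam_k|}.
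\end{equation}
By the triangle inequality,
\begin{equation}\label{eq:qbound}
q_k(z)\leq\mu_k+(1-\mu_k^2)\frac r{|z-\lam_k|}.
\end{equation}
If $|z-\lam_k|\geq2r$, the right-hand side is at most $1-(1-\mu_k)^2/2\leq1$. This proves (i).

For (ii) let $|z|\geq16t=4r$. If $|\lam_k|\leq2r$, then $|z-\lam_k|\geq2r$, and so $q_k(z)\leq1$. If $|\lam_k|>2r$ and $\phi(z)=s\neq\phi(\lam_k)$, then $z\neq\lam_k$ and \eqref{eq:qbound} gives
\[ q_k(z)\leq Q_k(s):=\frac12\Bigl(1+\frac{2r}{|s-\phi(\lam_k)|}\Bigr). \]
The interval $J$ has length $16r$, and the mean of $\log Q_k$ over $J$ is largest when $\phi(\lam_k)$ is its midpoint. This mean is therefore at most
\[ -\log2+\frac14\int_0^4\log\Bigl(1+\frac1v\Bigr)\,dv
=\frac14\log\frac{5^5}{2^4\cdot4^4}<0 . \]
Hence there is $s\in J$, different from all the $\phi(\lam_k)$, for which the product of the $Q_k(s)$ over those $k$ with $|\lam_k|>2r$ is at most $1$. The assertion now follows from \eqref{eq:q}.
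\end{proof}

For quasi-nilpotent $A$, Theorem~\ref{thm:general} gives a power of $N$ as close to $1/2$ as we please, provided that $|z|/t$ is large. In general the first power is needed, even for matrices.

\begin{proposition}\label{prop:sharp}
Let $0<\gamma<1$ and $d,\eta>0$. There are operators $A$ and $B$ on a finite-dimensional Hilbert space and a point $z\in\sigma(B)$ such that $d(z,\sigma(A)\cup\{0\})=d$ and
\[ N(A,2)^\gamma\norm{A-B}\leq\eta,\qquad
\norm{(zI-A)^{-1}}\geq\eta^{-1}N(A,2)^\gamma . \]
In particular, there are no constants $c,C>0$ for which the resolvent is always bounded by $Cd^{-1}N(A,cd)^\gamma$.
\end{proposition}

\begin{proof}
Fix $n\geq2$ with $\gamma<1-1/n$, and let $h_1,\ldots,h_n$ be the standard basis of $\C^n$. For $\lam>0$ write $(\zeta-\lam)^n=\zeta^n+a_1\zeta^{n-1}+\cdots+a_n$, and let $A$ be the companion matrix
\[ Ah_j:=h_{j+1}-a_jh_1\quad(1\leq j\leq n),\qquad h_{n+1}:=0 . \]
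Then $\sigma(A)=\{\lam\}$. Since $A$ is the sum of a contraction and an operator of rank one and norm at most $(1+\lam)^n$, Proposition~\ref{prop:basic} gives $N(A,2)\leq9(1+\lam)^{2n}$.

Put $z:=\lam+d$ and $v:=(zI-A)^{-1}h_n$. The last $n-1$ rows of $(zI-A)v=h_n$ give $v_j=z^{1-j}v_1$ for $j<n$ and $v_n=z^{1-n}v_1+z^{-1}$. The first row then reads $z^{1-n}d^nv_1+a_nz^{-1}=0$. Thus
\[ \norm{(zI-A)^{-1}}\geq|v_1|=\lam^nz^{n-2}d^{-n}\geq\lam^{2n-2}d^{-n}. \]
Let $B$ be obtained from $A$ by adding $1/v_1$ to the entry in position $(n,1)$. Then $Bv=zv$ and $\norm{A-B}=1/|v_1|$. As $2n\gamma<2n-2$, both inequalities hold for large $\lam$. The last assertion follows by taking $d=2/c$ and $\eta$ small.
\end{proof}

Theorem~\ref{thm:res} has the following two consequences. The first makes Gelfand's formula explicit. The second extends a classical completeness theorem for Schatten class operators (see \cite[XI.9]{DS}, and \cite{Mar} for approximation numbers) to entropy numbers; its derivation from the resolvent bound is the usual one.

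\begin{corollary}
Let $A\in L(X)$.
\begin{itemize}
\item[(i)] For all $k,n\in\N$ we have
$\norm{A^k}\leq2^{n+2}\bigl(r(A)+12e_n(A)\bigr)^k$.
\item[(ii)] Let $e_n(A)=O(n^{-1/p})$ and $k\in\N$. Suppose that there is a finite, non-empty set of rays from the origin, dividing the plane into sectors of opening less than $\pi/p$, along each of which $\norm{(zI-A)^{-1}}=O(|z|^{-k})$ as $z\to0$. Then the closed span $E$ of the root vectors belonging to non-zero eigenvalues contains $A^k(X)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), let $t>e_n(A)$, integrate $z^k(zI-A)^{-1}$ over the circle $|z|=r(A)+12t$ using \eqref{eq:res}, and let $t\downarrow e_n(A)$.

For (ii), note that $E$ is invariant under $A$ and its resolvent, and let $\tilde A$ be the operator induced on $X/E$. The singular part of $(zI-A)^{-1}$ at each non-zero eigenvalue has range in $E$, so $\tilde A$ is quasi-nilpotent. Moreover $N(\tilde A,t)\leq N(A,t)$. By Theorem~\ref{thm:res} the entire function $w\mapsto(I-w\tilde A)^{-1}$ has order at most $p$, and it is $O(|w|^{k-1})$ along the images of the rays under $w=1/z$. By the Phragm\'en--Lindel\"of principle it is a polynomial of degree less than $k$. Hence $\tilde A^k=0$.
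\end{proof}

\section{Bounds for the spectral distance}\label{sec:dist}

The Hausdorff distance $\Hdist$ ignores multiplicities. We shall bound the following stronger quantity.

\begin{definition}
Let $A,B\in L(X)$. Call $\delta>0$ \emph{admissible} if there are finite, possibly empty, lists $\lam_1,\ldots,\lam_m$ and $\mu_1,\ldots,\mu_m$ of discrete eigenvalues of $A$ and $B$, respectively, such that
\begin{itemize}
\item[(i)] $|\lam_k-\mu_k|\leq\delta$ for all $k$;
\item[(ii)] no eigenvalue is listed more often than its multiplicity;
\item[(iii)] every point of either spectrum of modulus greater than $\delta$ is a discrete eigenvalue, listed exactly as often as its multiplicity.
\end{itemize}
The \emph{matching distance} $\Mdist(A,B)$ is the infimum of the admissible $\delta$.
\end{definition}

Clearly
\[ \Hdist(\sigma(A)\cup\{0\},\sigma(B)\cup\{0\})\leq\Mdist(A,B). \]
For compact operators, $\Mdist(A,B)$ is the optimal matching distance of the two eigenvalue sequences, each padded with infinitely many zeros. If $X$ is finite-dimensional, then the unlisted eigenvalues of $A$ and $B$ are equal in number, so all eigenvalues can be paired to within $2\Mdist(A,B)$.

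To bound $\Mdist$ we follow the eigenvalues along the segment from $A$ to $B$, as is done for matrices in \cite{BEK}.

\begin{theorem}\label{thm:dist}\mbox{}
\begin{itemize}
\item[(i)] Let $A,B\in L(X)$. If $N(A,t)<\infty$, then
\begin{equation}\label{eq:dist}
\Mdist(A,B)\leq80t+8N(A,t)\norm{A-B}.
\end{equation}
In particular, for every $n\in\N$,
\[ \Mdist(A,B)\leq80e_n(A)+2^{n+2}\norm{A-B}. \]
\item[(ii)] These estimates are sharp in the sense that, whatever the numerical constants, they fail if $N(A,t)$ is replaced by $N(A,t)^\gamma$ with $\gamma<1$, or if $2^n$ is replaced by $q^n$ with $q<2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $N:=N(A,t)$ and $\eps:=\norm{A-B}$, where we may assume $\eps>0$. Fix $\eps'>\eps$ and let $R:=\max\{16t,8N\eps'\}$. With the convention that the resolvent has infinite norm on $\sigma(A)$, define
\begin{align*}
\Sigma&:=\{z:\norm{(zI-A)^{-1}}\geq1/\eps\},\\
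G&:=\{z:\norm{(zI-A)^{-1}}>1/\eps'\}\cup\{z:|z|<R\}.
\end{align*}
Then $\Sigma$ is compact, $G$ is open and $\Sigma\subset G$. A point $z$ with $|z|\geq R$ which satisfies \eqref{eq:res} does not belong to $G$.

Let $V_0$ be the component of $G$ containing the origin. By Theorem~\ref{thm:res}~(ii) with $\phi(z)=|z|$, some circle about the origin with radius in $[R,R+64t]$ misses $G$. Hence $V_0\subset\{|z|<R+64t\}$. Any other component $V$ lies in $\{|z|\geq R\}$ and has diameter at most $64t$. Indeed, otherwise there would be $z_0\in V$ such that $\phi(z)=|z-z_0|$ takes all values in $[0,64t]$ on $V$, and Theorem~\ref{thm:res}~(ii) would produce a point of $V$ outside $G$.

For $0\leq\tau\leq1$ let $A_\tau:=A+\tau(B-A)$. A Neumann series shows that $\sigma(A_\tau)\subset\Sigma$. Since $N(A_\tau,t+\eps)\leq N$ and $t+\eps<R$, the spectrum of $A_\tau$ in $\{|z|\geq R\}$ consists of finitely many discrete eigenvalues.

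Only finitely many components of $G$ meet $\Sigma$. If $V\neq V_0$ is one of them, then $\Sigma\cap V$ is compact. So there is a cycle in $V\setminus\Sigma$ which winds once around each point of $\Sigma\cap V$ and does not wind around any point outside $V$. The corresponding Riesz projections of $A_\tau$ have finite rank and depend continuously on $\tau$, so their rank is constant. Thus $A$ and $B$ have the same number of eigenvalues in $V$, and we pair them arbitrarily. The rest of both spectra lies in $V_0$. It follows that $R+64t$ is admissible, and letting $\eps'\downarrow\eps$ gives \eqref{eq:dist}. The second inequality follows by letting $t\downarrow e_n(A)$.

(ii) We may assume $\gamma>0$ and $q>1$. The operators in Proposition~\ref{prop:sharp} satisfy $\Mdist(A,B)\geq d$ and $N(A,2)^\gamma\norm{A-B}\leq1$, with $d$ arbitrarily large. This proves the first claim. For the second, take $\gamma=\log_2q$ and let $n$ be least with $2^{n-1}\geq N(A,2)$. Then $e_n(A)\leq2$ and $q^n\leq4N(A,2)^\gamma$.
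\end{proof}

If the entropy numbers decay regularly, the theorem determines the modulus of continuity of the spectrum up to a constant factor.

\begin{corollary}
Let $(w_n)$ be a positive, non-increasing null sequence with $w_{2n}\geq cw_n$ for some $c>0$ and all $n$. Let $\Omega(\eps)$ be the supremum of $\Mdist(A,B)$ over all $X$ and all $A,B\in L(X)$ with $\norm{A-B}\leq\eps$ and $e_k(A)\leq w_k$ for every $k$. Then there is $C\geq1$ such that
\[ C^{-1}w_n\leq\Omega(2^{-n})\leq Cw_n\quad(n\in\N). \]
\end{corollary}

\begin{proof}
With $q:=\log_2(1/c)$ we have $w_k\geq c(n/k)^qw_n$ for $k\geq n$. In particular $2^{-n/2}=O(w_n)$, and the upper bound follows from Theorem~\ref{thm:dist} with the index $\lceil n/2\rceil$.

For the lower bound let $S$ be the nilpotent shift on Euclidean $\C^n$. Proposition~\ref{prop:basic}~(ii) gives $e_k(S)\leq\min\{1,3\cdot2^{-(k-1)/(2n)}\}$. Hence there is $c_1>0$, independent of $n$, such that $s:=c_1w_n\leq1$ and $e_k(sS)\leq w_k$ for all $k$. Placing the entry $2^{-n}s$ in the corner of $sS$ turns it into a weighted cyclic shift, whose eigenvalues have modulus $s/2$.
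\end{proof}

Next we return to the exponential classes.

\begin{corollary}\label{cor:expo}
Let $A\in E(a,\alpha)$ act on a Banach space, and put $\omega:=a^{-1/\alpha}\alpha/(1+\alpha)$.
\begin{itemize}
\item[(i)] If $A$ is quasi-nilpotent, then
\[ \log\norm{(zI-A)^{-1}}\leq(\omega+o(1))\,\bigl|\log|z|\bigr|^{1+1/\alpha}\quad\text{as }z\to0 . \]
\item[(ii)] For bounded $B$ and $\eps:=\norm{A-B}$ we have
\[ \log\Mdist(A,B)\leq-(1+o(1))\Bigl(\frac{|\log\eps|}{2\omega}\Bigr)^{\alpha/(1+\alpha)}
\quad\text{as }\eps\downarrow0 . \]
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:app}, $\log N(A,t)\leq(2\omega+o(1))|\log t|^{1+1/\alpha}$ as $t\downarrow0$. For (i), apply Theorem~\ref{thm:general} with $r=4t=|z|/M$, and let first $z\to0$ and then $M\to\infty$. For (ii), fix $0<\xi<1$ and define $t$ by $\log t=-\xi(|\log\eps|/2\omega)^{\alpha/(1+\alpha)}$. Then $N(A,t)\eps$ is at most a fixed positive power of $\eps$ for small $\eps$, and hence is $o(t)$. Now use \eqref{eq:dist} and let $\xi\uparrow1$.
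\end{proof}

\begin{remark}\mbox{}

(i) On Hilbert space, part (i) of Corollary~\ref{cor:expo} is proved in \cite[Proposition~3.1]{Ban2}, where $\omega$ is shown to be optimal. The bound for the Hausdorff distance in \cite{Ban2} has the form (ii) with $2$ replaced by the larger number $1+(1+\alpha)^{1/\alpha}$, while that of \cite{BanG} leads to the number $2$. Thus these rates persist on every Banach space, and with multiplicities.

(ii) Theorem~\ref{thm:dist} takes no account of the departure from normality, and we have not optimised its numerical constants. For $n\times n$ matrices, Proposition~\ref{prop:basic}~(ii) turns it into a H\"older estimate with exponent $1/(2n+1)$, as in \cite{BanG}. It therefore does not contain the estimate of \cite{BEK}.
\end{remark}

\section{Transfer operators}\label{sec:transfer}

In this section $X$ carries a second norm $|\cdot|\leq\norm\cdot$ in which $U$ is totally bounded. Let $\cN(\eps)$ be the least number of sets of $|\cdot|$-diameter at most $\eps$ which cover $U$. Perturbations are measured by
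\[ \tn A:=\sup\{|Ax|:x\in U\}. \]

\begin{definition}
Let $0<\theta<1$ and $\beta,K\geq1$. We write $LY(\theta,\beta,K)$ for the set of all $A\in L(X)$ satisfying the \emph{Lasota--Yorke inequalities}
\[ |A^kx|\leq K|x|,\qquad\norm{A^kx}\leq K\theta^k\norm x+\beta|x|\qquad(x\in X,\ k\geq0). \]
\end{definition}

After rescaling, these are the inequalities of \cite{KL}; the compactness of the embedding is the usual hypothesis from \cite{Hen}. They hold, for example, for transfer operators of piecewise expanding interval maps \cite{LY} and of Anosov diffeomorphisms \cite{GL}. In the following theorem no assumption is made on the spectrum or the resolvent of either operator.

\begin{theorem}\label{thm:KL}
Let $0<\theta<r<1$ and $K\geq1$. There are positive constants $\eps_0$, $c$ and $C$, depending only on $\theta$, $r$ and $K$, with the following property. Let $A,B\in LY(\theta,\beta,K)$ and put
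\[ h:=\log_2\bigl(2\beta\,\cN(\eps_0/\beta)\bigr),\qquad\delta:=C\,\tn{A-B}^{c/h}. \]
Then there is $s\in(\theta,r]$ such that
\begin{itemize}
\item[(i)] on the circle $|z|=s$ the resolvents of $A$ and $B$ exist and have norm at most $2^{Ch}$;
\item[(ii)] if $\delta\leq1$, then $A$ and $B$ have the same finite number of eigenvalues outside this circle, counting multiplicities, and these can be paired so that partners differ by at most $\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $m$ be least with $(r/\theta)^{m/2}\geq48K$, and put
\[ r_0:=\sqrt{\theta r},\qquad\eps_0:=K\theta^m,\qquad t:=3\eps_0,\qquad N:=\cN(\eps_0/\beta). \]
Then $r_0^m\geq16t$ and $r_0^m+64t\leq5r_0^m\leq r^m$. We write $P\lesssim Q$ if $P\leq2^{C'h}Q$ with $C'$ depending only on $\theta$, $r$ and $K$. As $h\geq1$, this notation absorbs all constants depending only on $\theta$, $r$ and $K$, as well as $\beta$ and $N$. We abbreviate $R_A(z):=(zI-A)^{-1}$, and similarly for $B$.

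(i) If $x,y\in U$ and $|x-y|\leq\eps_0/\beta$, then $\norm{A^m(x-y)}\leq2K\theta^m+\eps_0=t$. Hence $N(A^m,t)\leq N$, and likewise for $B$. The operator $A^m\oplus B^m$ on $X\oplus X$, with the maximum norm, therefore has covering number at most $N^2$ at radius $t$. By Theorem~\ref{thm:res}~(ii) there is $s\in[r_0,r]$ such that on the circle $|\zeta|=s^m$ the resolvents of $A^m$ and $B^m$ are bounded by $8N^2s^{-m}$. Since
\[ R_A(z)=(z^mI-A^m)^{-1}\sum_{j=0}^{m-1}z^{m-1-j}A^j \]
and $\norm{A^j}\leq K+\beta$, we obtain $\norm{R_A(z)}\lesssim1$ for $|z|=s$. The same holds for $B$.

(ii) Let
\[ P_A:=I-\frac1{2\pi i}\int_{|z|=s}R_A(z)\,dz \]
be the Riesz projection for the exterior of the circle, let $E_A$ be its range, and define $P_B$ and $E_B$ similarly. The space $E_A$ is also the spectral subspace of $A^m$ for $\{|\zeta|>s^m\}$. By Remark~\ref{rem:count}~(i) its dimension $n$ satisfies $4^n\leq2\sqrt N\leq2^h$. Thus
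\begin{equation}\label{eq:nh}
2n+1\leq2h .
\end{equation}
Put $\tau:=\tn{A-B}$. Taking $C\geq1$, we may assume that $0<\tau\leq1$. The next two estimates adapt arguments from \cite{KL} and rest on the identity
\begin{equation}\label{eq:split}
R_A(z)=\sum_{j=0}^{k-1}z^{-j-1}A^j+z^{-k}R_A(z)A^k\quad(k\in\N).
\end{equation}
The implied constants below do not depend on $k$.

First we compare the two norms on $E_A$. Applying \eqref{eq:split} to $v\in E_A$ and integrating over the circle gives $v=-\frac1{2\pi i}\int z^{-k}R_A(z)A^kv\,dz$. Hence
\[ \norm v\lesssim s^{-k}\norm{A^kv}\lesssim(\theta/r_0)^k\norm v+r_0^{-k}|v| . \]
Choosing $k$ to be the integer part of a sufficiently large constant multiple of $h$, we can absorb the first term on the right. The same applies to $B$, so
\begin{equation}\label{eq:norms}
\norm v\lesssim|v|\quad(v\in E_A\cup E_B).
\end{equation}

Next we compare the projections. For $|z|=s$ and $y\in X$, identity \eqref{eq:split} and the Lasota--Yorke inequalities give
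\[ |R_A(z)y|\lesssim r_0^{-k}\bigl(|y|+\theta^k\norm y\bigr). \]
Define $\eta\in(0,1)$ by $r_0=\theta^{1-\eta}$, and let $k\geq1$ be least with $\theta^k\leq\tau$. Then $r_0^{-k}\leq\theta^{-1}\tau^{\eta-1}$. For $y=(A-B)R_B(z)x$ with $x\in U$ we have $|y|\lesssim\tau$ and $\norm y\lesssim1$, and so $|R_A(z)y|\lesssim\tau^\eta$. Since $R_A-R_B=R_A(A-B)R_B$, integration over the circle yields
\begin{equation}\label{eq:proj}
\tn{P_A-P_B}\lesssim\tau^\eta .
\end{equation}

Now let $W:E_B\to E_A$ be the restriction of $P_A$. For $v\in E_B$ we have $Wv-v=(P_A-P_B)v$ and
\[ WBv-AWv=(WBv-Bv)+(B-A)v+A(v-Wv). \]
By \eqref{eq:norms} and \eqref{eq:proj} there is $C_1\geq0$, depending only on $\theta$, $r$ and $K$, such that with $\xi:=2^{C_1h}\tau^\eta$,
\[ |Wv-v|\leq\xi|v|,\qquad|WBv-AWv|\leq\tfrac12\xi|v|\qquad(v\in E_B), \]
and such that $|P_Bv-v|\leq\xi|v|$ for $v\in E_A$. Put $c:=\eta/2$ and
\[ \nu:=\xi^{1/(2h)}=2^{C_1/2}\tau^{c/h}, \]
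and take $C\geq500K2^{C_1/2}$. Then $500K\nu\leq\delta\leq1$, so \eqref{eq:nh} gives $\xi\leq\nu^{2n+1}\leq1/2$. Thus $P_A$ is injective on $E_B$ and $P_B$ is injective on $E_A$. Consequently $W$ is bijective, and $|v|\leq2|Wv|$ on $E_B$.

If $n=0$ we are done. Otherwise consider $A':=A|_{E_A}$ and $B':=WBW^{-1}$ on the $n$-dimensional space $(E_A,|\cdot|)$. Here $A'$ has norm at most $K$, and $A'-B'$ has norm at most $\xi$. By Proposition~\ref{prop:basic}~(ii) we have $N(A',3K\nu)\leq\nu^{-2n}$, so Theorem~\ref{thm:dist} gives
\[ \Mdist(A',B')\leq240K\nu+8\nu^{-2n}\xi\leq248K\nu . \]
Therefore all eigenvalues of $A'$ and $B'$ can be paired to within $496K\nu\leq\delta$. These are precisely the eigenvalues of $A$ and $B$ outside the circle.
\end{proof}

We illustrate the theorem with interval maps. Let $X$ be the space of functions of bounded variation on $[0,1]$, modulo null functions, with $|f|=\norm f_{L^1}$ and $\norm f=\var f+|f|$. We consider operators satisfying
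\begin{equation}\label{eq:BV}
|\cL f|\leq|f|,\qquad\var(\cL f)\leq\theta\var f+b|f|
\end{equation}
with $0<\theta<1$ and $b\geq1$. Transfer operators of piecewise $C^2$ maps $T$ with $\inf|T'|>2$ are of this kind (see \cite{LY}). \emph{Ulam's method} replaces $\cL$ by $\Pi_k\cL$, where $\Pi_k$ averages a function over each of $k$ intervals of equal length.

\begin{corollary}\label{cor:ulam}
Let $0<\theta<r<1$. There are $c,C>0$, depending only on $\theta$ and $r$, with the following property. If $\cL$ and $\tilde\cL$ satisfy \eqref{eq:BV} and
\[ \delta:=C\,\tn{\cL-\tilde\cL}^{c/b}\leq1, \]
then the eigenvalues of $\cL$ and $\tilde\cL$ outside some circle $|z|=s\leq r$ can be paired, with multiplicities, to within $\delta$. For $\tilde\cL=\Pi_k\cL$ the same holds with $\delta:=Ck^{-c/b}$, provided that this is at most $1$.
\end{corollary}

\begin{proof}
Iterating \eqref{eq:BV} shows that both operators belong to $LY(\theta,\beta,1)$ with $\beta=1+b/(1-\theta)$. The real and imaginary parts of $f\in U$ are differences of uniformly bounded increasing functions. Each of these lies within $O(1/l)$, in $L^1$, of one of at most $4^l$ staircases on an $l\times l$ grid. Hence $\log\cN(\eps)=O(1/\eps)$, so $h=O(b)$ in Theorem~\ref{thm:KL}, and the first assertion follows.

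The operator $\Pi_k$ increases neither $\var f$ nor $|f|$, and $|f-\Pi_kf|\leq\var(f)/k$. Thus $\Pi_k\cL$ satisfies \eqref{eq:BV} and $\tn{\cL-\Pi_k\cL}\leq b/k$. As $b^{1/b}\leq2$, the second assertion follows after enlarging $C$.
\end{proof}

The order $1/b$ of the H\"older exponent cannot be improved, even among transfer operators of piecewise linear maps.

\begin{proposition}
Let $0<\theta<\lam<1$ and $n\geq3$. For every sufficiently small $\eps>0$ there are piecewise linear maps of $[0,1]$ whose transfer operators $\cL$ and $\tilde\cL$ satisfy \eqref{eq:BV} with $b=2n$, such that $\tn{\cL-\tilde\cL}\leq\eps$ and $\tilde\cL$ has an eigenvalue $\mu>\lam$ with
\[ d(\mu,\sigma(\cL))\geq(1-\lam)\,\eps^{1/(n-1)}. \]
\end{proposition}

\begin{proof}
Divide $[0,1]$ into intervals $I_1,\ldots,I_n$ of equal length. Cut these into finitely many pieces of length at most $\theta/(2n)$, and map each piece affinely onto one of the $I_j$. A piece $J$ mapped onto $I_j$, with inverse branch $\phi$, contributes $n|J|(f\circ\phi)1_{I_j}$ to $\cL f$. This contribution has variation at most
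\[ n|J|\Bigl(2\var_Jf+\frac2{|J|}\int_J|f|\Bigr), \]
so every such map satisfies \eqref{eq:BV} with $b=2n$. The span $S$ of the functions $1_{I_j}$ is invariant under $\cL$. On $X/S$ the sum of the variations over the interiors of the $I_j$ is an equivalent norm, in which the induced operator has norm at most $\theta/2$. So the spectrum of $\cL$ in $\{|z|>\theta/2\}$ is that of $\cL|_S$.

For the first map send, for $j<n$, a proportion $\lam$ of $I_j$ onto $I_j$ and the remainder onto $I_{j+1}$, and send all pieces of $I_n$ onto $I_n$. Arrange that one of the pieces of $I_{n-1}$ sent onto $I_n$ has length $\eps/n$. For the second map send this piece onto $I_1$ instead. Since $\norm f_{L^\infty}\leq\norm f$, we have $\tn{\cL-\tilde\cL}\leq2\eps/n\leq\eps$. The eigenvalues of $\cL|_S$ are $\lam$ and $1$, while those of $\tilde\cL|_S$ are $1$ and the roots of
\[ (z-\lam)^{n-1}=\eps(1-\lam)^{n-2}. \]
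For small $\eps$ the real root $\mu>\lam$ has the required property.
\end{proof}

\section{Appendix: Covering numbers in exponential classes}

We prove here the estimate used in Corollary~\ref{cor:expo}. The method, successive refinement of coverings, is classical (see \cite{Lor}).

\begin{proposition}\label{prop:app}
Let $A\in L(X)$ satisfy $s_n(A)\leq M\exp(-an^\alpha)$ for all $n\in\N$. Then
\[ \log N(A,t)\leq\Bigl(2a^{-1/\alpha}\frac\alpha{1+\alpha}+o(1)\Bigr)|\log t|^{1+1/\alpha}
\quad\text{as }t\downarrow0 . \]
\end{proposition}

\begin{proof}
Fix $q\geq2$. For $j\geq0$ put
\[ t_j:=Mq^{-j},\qquad n_j:=\bigl\lfloor\bigl(a^{-1}\log(4q^{j+1})\bigr)^{1/\alpha}\bigr\rfloor . \]
Then $N(A,t_0)=1$ and $s_{n_j+1}(A)<t_{j+1}/4$. Choose $F_j$ of rank at most $n_j$ with $\norm{A-F_j}\leq t_{j+1}/4$.

If $D$ is a ball of radius $t_j$, then $\{F_jx:x\in U,\ Ax\in D\}$ is a subset of the range of $F_j$ of diameter at most $3t_j$. By Proposition~\ref{prop:basic}~(ii) it can be covered by at most $(13q)^{2n_j}$ balls of radius $t_{j+1}/2$. The concentric balls of radius $t_{j+1}$ cover $A(U)\cap D$. Hence $N(A,t_{j+1})\leq(13q)^{2n_j}N(A,t_j)$, and so, as $k\to\infty$,
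\[ \log N(A,t_k)\leq2\log(13q)\sum_{j<k}n_j
\sim2\,\frac{\log(13q)}{\log q}\,a^{-1/\alpha}\frac\alpha{1+\alpha}\,|\log t_k|^{1+1/\alpha}. \]
Since $N(A,\cdot)$ is monotone and $\log t_{k+1}\sim\log t_k$, the assertion follows by letting $q\to\infty$.
\end{proof}

\end{document}
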